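\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\I}{\mathbb I_N}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bC}{\mathbf C}
\newcommand{\bR}{\mathbf R}
\newcommand{\bD}{\mathbf D}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
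\newcommand{\A}{\mathscr A}
\newcommand{\tm}{\mathfrak t}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\mathsf s}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\BV}{\mathrm{BV}}
\renewcommand{\d}{\mathrm d}

\title{A short proof of the KPZ limit for non-simple variations on open ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of K.~Yang's theorem that finite-range variations on open ASEP, started from near-stationary data, converge to the KPZ equation on an interval. The error terms in the equation for the microscopic Cole--Hopf transform are controlled by one Feynman--Kac bound, taken with respect to counting measure on height functions. The only heat kernel involved is an explicit cosine series. No multiscale analysis, log-Sobolev inequality or Nash inequality is needed. The proof allows a wider class of rates and gives a formula for the Robin parameters. This formula and our renormalization constant correct the constants printed in the original statement.
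\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The open Kardar--Parisi--Zhang equation is the following version on $[0,1]$ of the growth model of \cite{KPZ}, in which $\alpha>0$, $\alpha'\neq0$, and $\xi$ is space-time white noise:
\[
\partial_T\mathbf h=\tfrac12\alpha\,\partial_X^2\mathbf h-\tfrac12\alpha'(\partial_X\mathbf h)^2+\alpha^{1/2}\xi .
\]
Put $\lambda=\alpha'/\alpha$. The Cole--Hopf solution is $\mathbf h=-\lambda^{-1}\log\bZ$, where $\bZ$ is the mild solution of
\begin{equation}\label{eq:SHE}
\partial_T\bZ=\tfrac12\alpha\,\partial_X^2\bZ+\lambda\alpha^{1/2}\bZ\xi,\qquad \partial_X\bZ|_{X=0}=\A_-\bZ|_{X=0},\qquad\partial_X\bZ|_{X=1}=\A_+\bZ|_{X=1}.
\end{equation}
We call this equation $\mathrm{SHE}(\A_\pm)$.

Bertini and Giacomin \cite{BG} obtained the KPZ equation on the line from ASEP, using G\"artner's observation \cite{G} that an exponential of the height function solves a linear equation. Corwin and Shen \cite{CS} and Parekh \cite{P} did the same for open ASEP. Once particles can jump further than one site, the exponential solves a linear equation only up to errors that diverge pointwise. On the line these were handled by Dembo and Tsai \cite{DT} for jumps of length at most three, and by Yang \cite{Y2} for longer jumps. Energy solutions give another route for systems at a product invariant measure; see \cite{GJ} for long jumps and \cite{GPS} for reservoirs.

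Yang \cite{Y1} treated long jumps and reservoirs together, with non-stationary data. His proof builds a heat kernel theory for a long-range reflected walk. It then combines a stochastic fundamental solution, log-Sobolev and Kipnis--Varadhan inequalities, two multiscale expansions, and one-block and two-blocks estimates. The later papers \cite{Y3,Y4} concern nearest-neighbor jumps with configuration-dependent rates, and also use Kipnis--Varadhan inequalities. We know of no other proof of the theorem of \cite{Y1}. The proof given here has three ingredients.
\begin{itemize}
\item The Cole--Hopf transform at $x$ is a function of the height at $x$. So it does not change when two adjacent spins on the same side of $x$ are exchanged. If the height function is taken as the state of the process, the transform can therefore stay inside a Dirichlet form estimate. This yields Proposition \ref{prop:FK}, which holds for every initial law with failure probability $e^{-N}$. Union bounds over space-time then cost nothing.
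\item Centering the spins at opposite values on the two sides of $x$ gives exact rules for translating monomials. With these rules, each divergent bulk error is a gradient or is covered by Proposition \ref{prop:FK}.
\item The long-range Laplacian, reservoirs included, factors as $\bC\Delta$. Here $\Delta$ is the nearest-neighbor Neumann Laplacian and $\bC$ is a positive definite band matrix. Applying $\bC^{-1}$ to test functions leaves only the heat kernel of $\Delta$.
\end{itemize}

Several of our tools are borrowed. Superexponential estimates via Feynman--Kac go back to Kipnis, Olla and Varadhan \cite{KOV}, and they are used with non-invariant reference measures in \cite{BMNS,JM}. In stationary settings, estimates that retain the Cole--Hopf weight appear in \cite{FQ,GP}. From \cite{DT} we take the condition on the asymmetry, the translation of quadratic terms at the price of cubic ones, and the idea of reading the local density from the regularity of the transform. Stopping the transform when it becomes large follows \cite{Y1}. Corrected test functions are familiar from disordered exclusion processes \cite{JL}, and the decay of $\bC^{-1}$ is an instance of \cite{DMS}. No estimate from these papers is assumed.

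\subsection{Definitions}
Fix an integer $m\geq3$. Shorter or $N$-dependent bounded ranges are included by setting some rates to zero. A configuration is $\eta\in\{\pm1\}^{\ii1N}$, with $+1$ for a particle. The coefficients $\alpha_k\geq 0$, $\gamma_k$ and $\beta^\pm_{j,\pm}$ below, for $j,k\in\ii1m$, may depend on $N$. All rates are assumed nonnegative.
\begin{itemize}
\item A particle jumps $k$ steps to the left at rate $\frac12N^2\alpha_k(1+N^{-1/2}\gamma_k)$, and $k$ steps to the right at rate $\frac12N^2\alpha_k(1-N^{-1/2}\gamma_k)$, provided the target lies in $\ii1N$ and is empty.
\item The left reservoir fills the site $j$, if it is empty, at rate $N^2\beta^-_{j,+}$. It empties the site $j$, if it is occupied, at rate $N^2\beta^-_{j,-}$. The right reservoir acts on the site $N+1-j$ in the same way, with rates $N^2\beta^+_{j,+}$ and $N^2\beta^+_{j,-}$.
\end{itemize}
Set $\I=\ii0N$, $\bar\alpha_N=\sum_kk^2\alpha_k$ and $\lambda_N=\bar\alpha_N^{-1}\sum_kk\alpha_k\gamma_k$.

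\begin{definition}
Let $\bH_{T,0}$ be twice the net number of particles removed by the left reservoir up to time $T$. For $x\in\I$, the \emph{height function} and the \emph{microscopic Cole--Hopf transform} are
\[
\bH_{T,x}=\bH_{T,0}+\sum_{y=1}^x\eta_{T,y},\qquad \bZ^N_{T,x}=\exp\big(-\lambda_NN^{-1/2}\bH_{T,x}+\nu_NT\big),
\]
where
\begin{equation}\label{eq:nu}
\nu_N=N^{3/2}\bar\alpha_N\lambda_N\tanh\big(\tfrac12\lambda_NN^{-1/2}\big).
\end{equation}
Let $\bZ^{N,!}_{T,X}=\bZ^N_{T,NX}$, interpolated linearly in $X\in[0,1]$.
\end{definition}

It is convenient to regard the reservoirs as two extra sites with $\eta_0=\eta_{N+1}=0$. A \emph{bond} is a pair $b=(y,z)$ in $\ii0{N+1}$ with $1\leq z-y\leq m$. It \emph{covers} the points of $I_b=\ii y{z-1}\subseteq\I$. For a bond of length $k$ inside $\ii1N$, put $a_b=\frac12\alpha_k$ and $g_b=\frac12\alpha_k\gamma_k$. For $b=(0,j)$ (lower signs) and $b=(N+1-j,N+1)$ (upper signs), put
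\[
a_b=\beta^\pm_{j,+}+\beta^\pm_{j,-},\qquad g_b=\pm N^{1/2}(\beta^\pm_{j,+}-\beta^\pm_{j,-}).
\]
Then $\bH$ is a Markov process on the set $\mathscr H$ of functions $\I\to\Z$ with increments $\pm1$. For each bond $b=(y,z)$, it jumps by $+2\cdot\mathbf 1_{I_b}$ and by $-2\cdot\mathbf 1_{I_b}$ at the respective rates
\begin{equation}\label{eq:rates}
\tfrac14N^2(a_b+N^{-1/2}g_b)(1-\eta_y)(1+\eta_z)\quad\text{and}\quad\tfrac14N^2(a_b-N^{-1/2}g_b)(1+\eta_y)(1-\eta_z).
\end{equation}
We write $\mathscr L$ for its generator. For $x,x'\in\I$, define
\begin{equation}\label{eq:CJ}
\bC_{x,x'}=\sum_{b:\,x,x'\in I_b}a_b,\qquad J_x=\tfrac12\bar\alpha_N\lambda_N-\sum_{b:\,x\in I_b}g_b .
\end{equation}
Note that $J_x=0$ for $x\in\ii m{N-m}$.

\subsection{Main Results}
The first assumption concerns the bulk, and the second the reservoirs.

\begin{ass}\label{ass:bulk}
We have $\alpha_1\gtrsim1$, $\bar\alpha_N\to\alpha$ and $\lambda_N\to\lambda\neq0$. Moreover,
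\[
\sum_{k=1}^mk\,|\alpha_k\gamma_k-\alpha_k\gamma_k^*|\to0,\qquad\text{where}\quad\alpha_k\gamma_k^*=\lambda_N\alpha_k+2\lambda_N\sum_{\ell>k}\frac{\ell-k}k\alpha_\ell .
\]
\end{ass}

\begin{ass}\label{ass:edge}
We have $\beta^\pm_{1,+}+\beta^\pm_{1,-}\gtrsim1$. For all $j$, we have $\beta^\pm_{j,+}+\beta^\pm_{j,-}\lesssim1$ and $|\beta^\pm_{j,+}-\beta^\pm_{j,-}|\lesssim N^{-1/2}$.
\end{ass}

Under these assumptions all $a_b$ and $g_b$ are uniformly bounded, and $a_{(x,x+1)}\gtrsim1$ for every $x\in\I$. By Lemma \ref{lem:R} below, $\bC$ is invertible and the vector $\varpi=\bC^{-1}\mathbf 1$ is uniformly bounded. Hence so are the numbers
\begin{equation}\label{eq:AN}
\A^N_-=-\tfrac12\lambda_N^2-\lambda_N\sum_{x<m}\varpi_xJ_x,\qquad\A^N_+=\tfrac12\lambda_N^2+\lambda_N\sum_{x>N-m}\varpi_xJ_x .
\end{equation}

\begin{definition}
Write $\|\cdot\|_p$ for the norm in $L^p(\Pb)$. The initial data are \emph{near-stationary} if $\bZ^{N,!}_{0,\bullet}$ converges in law in $\mathscr C([0,1])$ to some $\bZ_{0,\bullet}$, and if for all $p\geq2$ and $u\in(0,\frac12)$,
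\[
\|\bZ^N_{0,x}\|_p\lesssim_p1,\qquad\|\bZ^N_{0,x}-\bZ^N_{0,y}\|_p\lesssim_{p,u}N^{-u}|x-y|^u .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:bulk} and \ref{ass:edge} hold, that the initial data are near-stationary, and that $\A^N_\pm\to\A_\pm$. Then $\bZ^{N,!}$ converges in law, in the Skorokhod space $\mathscr D(\R_{\geq0},\mathscr C([0,1]))$, to the solution of $\mathrm{SHE}(\A_\pm)$ with initial data $\bZ_{0,\bullet}$. The same holds if $N$ runs through a subsequence.
\end{theorem}

Every pair of Robin parameters is produced by an explicit choice of reservoir rates.

\begin{corollary}\label{cor:main}
Take any $\A_\pm\in\R$. The hypothesis $\A^N_\pm\to\A_\pm$ in Theorem \ref{thm:main} holds if, for every $j\in\ii1m$,
\begin{equation}\label{eq:Liggett}
\pm N^{1/2}(\beta^\pm_{j,+}-\beta^\pm_{j,-})=\frac12\sum_{k\geq j}\alpha_k\gamma_k+\Big(\frac\lambda2\mp\frac{\A_\pm}\lambda\Big)(\beta^\pm_{j,+}+\beta^\pm_{j,-})+o(1).
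\end{equation}
\end{corollary}

We now compare these statements with \cite[Theorem 1.7]{Y1}. Numbers and formulas from \cite{Y1} refer to its arXiv text.
\begin{itemize}
\item Our hypotheses on the rates are weaker. In \cite{Y1} the sum in Assumption \ref{ass:bulk} must be $O(N^{-1/2+\beta_{\mathrm c}})$ for a small $\beta_{\mathrm c}$, whereas any $\beta_{\mathrm c}<\frac12$ is allowed here. The reservoir rates in \cite[Assumption 1.4]{Y1} are a special case of Assumption \ref{ass:edge}. The condition $\lambda\neq0$ is implicit in \cite{Y1}, where both the Cole--Hopf solution and the reservoir rates involve division by $\lambda$. The initial data and the topology are the same.
\item Two sets of constants have to be corrected. The printed value of $\nu_N$, and the printed relation between the reservoir rates and $\A_\pm$, already disagree with \cite{CS,P} for nearest-neighbor jumps. They are replaced here by \eqref{eq:nu} and \eqref{eq:AN}; see Appendix \ref{app:coeff}. Theorem \ref{thm:main} identifies the limit for the rates printed in \cite{Y1}, and \eqref{eq:Liggett} is a corrected form of the condition that produces a prescribed $\A_\pm$.
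\end{itemize}

Section \ref{sec:mSHE} derives the equation for $\bZ^N$, and Section \ref{sec:HK} collects the deterministic estimates. Section \ref{sec:FK} proves the Feynman--Kac bound. Section \ref{sec:tight} proves tightness, and Section \ref{sec:proof} identifies the limit.

Throughout, we fix an integer time horizon $\tm$, take $N$ large, and write $\bZ$ for $\bZ^N$ until we pass to the limit. Constants $C,c>0$ and implied constants may depend on $\tm$, on a moment exponent $p$, and on the constants in the hypotheses. We set
\[
\e=\lambda_NN^{-1/2},\qquad\delta_N=N^{-1/10}+\sum_kk\,|\alpha_k\gamma_k-\alpha_k\gamma_k^*|\longrightarrow0 .
\]
For functions on $\I$, we put $(\phi,\psi)_N=N^{-1}\sum_x\phi_x\psi_x$ and $|\psi|_\BV=\max_x|\psi_x|+\sum_{x<N}|\psi_{x+1}-\psi_x|$. We will often use the deterministic bound
\begin{equation}\label{eq:lip}
\bZ_{T,x+1}=e^{-\e\eta_{T,x+1}}\bZ_{T,x}=(1+O(N^{-1/2}))\bZ_{T,x}.
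\end{equation}

\section{Microscopic Stochastic Heat Equation}\label{sec:mSHE}

\subsection{Stochastic Differential Equation}
Let $\Delta\phi_x=\phi_{x+1}+\phi_{x-1}-2\phi_x$ on $\I$, with the Neumann convention $\phi_{-1}=\phi_0$ and $\phi_{N+1}=\phi_N$. Telescoping over $I_b$ gives
\begin{equation}\label{eq:CDelta}
(\bC\Delta\phi)_x=\sum_{b=(y,z):\,x\in I_b}a_b\big[(\phi_z-\phi_{z-1})-(\phi_y-\phi_{y-1})\big].
\end{equation}
For $x\in\ii m{N-m}$, this equals $\frac12\sum_k\alpha_k(\phi_{x+k}+\phi_{x-k}-2\phi_x)$. Since $\bZ_{T,x}$ is a function of $(T,\bH_T)$, Dynkin's formula gives
\begin{equation}\label{eq:SDE}
\d\bZ_T=N^2\bC\Delta\bZ_T\,\d T+\mathbf F_T\,\d T+\d\mathbf M_T,\qquad\mathbf F_x=(\mathscr L+\nu_N)\bZ_x-N^2(\bC\Delta\bZ)_x,
\end{equation}
where $\mathbf M$ is a martingale. We omit the time variable in identities that hold configuration by configuration. A jump across $b$ multiplies $\bZ$ by $e^{\mp2\e}$ on $I_b$. So, for deterministic $\psi$, the jumps of $(\psi,\mathbf M)_N$ are $O(N^{-3/2}\max|\psi|\max_x\bZ_{T-,x})$. By \eqref{eq:rates}, its predictable bracket has density
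\begin{equation}\label{eq:bracket}
N^{-1}\sum_{b=(y,z)}\big[2\lambda_N^2a_b(1-\eta_y\eta_z)+O(N^{-1/2})\big]\Big(\sum_{x\in I_b}\psi_x\bZ_x\Big)^2\ \lesssim\ (\psi^2,\bZ^2)_N .
\end{equation}

The goal of this section is to describe the error $\mathbf F$. Let $\mathscr I$ be the set of pairs $(x,A)$ with $x\in\I$ and $A\subseteq\ii1N\cap\ii{x-m+1}{x+m}$. Write $\eta_A=\prod_{i\in A}\eta_i$ and
\[
\kappa_x=\lambda_NJ_x+\tfrac12\lambda_N^2(\bC_{0,x}+\bC_{N,x}).
\]
The number $\kappa_x$ vanishes for $x\in\ii m{N-m}$.

\begin{prop}\label{prop:drift}
For every $\psi:\I\to\R$ we have $(\psi,\mathbf F)_N=\mathbf S(\psi)+\mathbf B(\psi)$, where
\[
\mathbf S(\psi)=\sum_{\substack{x,j\in\I\\0<|x-j|\leq m}}\psi_x\,\mathfrak w_{x,j}(\eta)\,\bZ_x\,(\eta_{j+1}-\eta_j),\qquad\mathbf B(\psi)=\sum_{(x,A)\in\mathscr I}c_{x,A}(\psi)\,\eta_A\bZ_x .
\]
The function $\mathfrak w_{x,j}$ does not depend on $\eta_j$ or $\eta_{j+1}$, and $|\mathfrak w_{x,j}|\lesssim\delta_N$. The coefficients $c_{x,A}(\psi)$ are deterministic and linear in $\psi$, and they satisfy
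\begin{equation}\label{eq:coeff}
\sum_{(x,A)\in\mathscr I}|c_{x,A}(\psi)|\lesssim|\psi|_\BV,\qquad\sum_{x\in\I}|c_{x,\emptyset}(\psi)-\kappa_x\psi_x|\lesssim N^{-1/2}|\psi|_\BV .
\end{equation}
\end{prop}

\subsection{Centered Monomials}
Put $\s=\sinh\e$ and $\theta=\tanh(\e/2)$, so that $e^{\e}=(1+\theta)/(1-\theta)$ and $\s=2\theta/(1-\theta^2)$. Checking the two values $\eta=\pm1$ gives
\begin{equation}\label{eq:spin}
e^{-\e\eta}=1-\s(\eta-\theta),\qquad e^{\e\eta}=1+\s(\eta+\theta),\qquad(\eta+\theta)e^{-\e\eta}=\eta-\theta .
\end{equation}

\begin{notation}
In this subsection and in the bulk part of the next, all index sets are subsets of $\ii{1-m}m$. For such a set $A$, let $A^*=\{1-i:i\in A\}$ be its reflection, and define
\[
\bW^A_x=\bZ_x\prod_{i\in A,\ i\leq0}(\eta_{x+i}+\theta)\prod_{i\in A,\ i\geq1}(\eta_{x+i}-\theta).
\]
Consider fields indexed by $x\in\ii{2m}{N-2m}$. We write $\mathbf G\equiv\mathbf G'$ if $\mathbf G_x-\mathbf G'_x$ is a sum of boundedly many terms of the following types, with deterministic coefficients $c$ that do not depend on $x$:
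\begin{enumerate}[label=(\roman*)]
\item $c\,\bW^A_x$, with $A\neq\emptyset$ and $c=O(1)$;
\item $c\,(\bW^A_{x+1}-\bW^A_x)$, with $A\neq\emptyset$ and $c=O(N)$;
\item $c\,\bW^B_x(\eta_{x+i+1}-\eta_{x+i})$, with $0<|i|<m$, with $i,i+1\notin B$, and with $c=O(\delta_NN)$.
\end{enumerate}
\end{notation}

The monomials obey two exact rules. The first is immediate, and the second follows from \eqref{eq:lip} and \eqref{eq:spin}:
\begin{align}
\bW_x^{B\cup\{i+1\}}-\bW_x^{B\cup\{i\}}&=\bW^B_x(\eta_{x+i+1}-\eta_{x+i})\qquad\text{if $i\neq0$ and $i,i+1\notin B$},\label{eq:swap}\\
\bW^{A-1}_{x+1}&=\bW^A_x-\s\,\mathbf 1_{1\notin A}\bW_x^{A\cup\{1\}}.\label{eq:shift}
\end{align}

\begin{lemma}\label{lem:mono}
\textup{(a)} If $|A|=|A'|\in\{1,2,3\}$ and $c=O(\delta_NN)$, then $c\bW^A\equiv c\bW^{A'}$.

\textup{(b)} If $|A|=2$, if $A'$ is a translate of $A$, and if $c=O(N)$, then $c(\bW^A+\bW^{A^*})\equiv c(\bW^{A'}+\bW^{(A')^*})$.
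\end{lemma}

\begin{proof}
(a) By \eqref{eq:swap} we may move the positive elements of $A$ to the left, and the others to the right, until $A=\ii{1-l}r$ with $l,r\geq0$. If $r\geq1$ then $1\in A$, so \eqref{eq:shift} and (ii) give $c\bW^A\equiv c\bW^{A-1}$. After $r$ such steps we reach $\ii{1-|A|}0$, which depends only on $|A|$.

(b) It suffices to take $A'=A-1$, so that $(A')^*=A^*+1$. Observe that $1\in A^*+1$ if and only if $1\in A$. Applying \eqref{eq:shift} to $A$ and to $A^*+1$, we get
\[
c\bW^{A-1}\equiv c\bW^A-c\s\mathbf 1_{1\notin A}\bW^{A\cup\{1\}},\qquad c\bW^{A^*}\equiv c\bW^{A^*+1}-c\s\mathbf 1_{1\notin A}\bW^{(A^*+1)\cup\{1\}}.
\]
Subtract the second relation from the first. Since $c\s=O(N^{1/2})$, the two cubic terms cancel by (a).
\end{proof}

\subsection{Proof of Proposition \ref{prop:drift}}
We treat the bulk and the edges separately.

\emph{The bulk.} We claim that $\mathbf F\equiv0$. Let $p_k,q_k=\frac12\alpha_k(1\pm N^{-1/2}\gamma_k)$. Insert $e^{\mp2\e}-1=\mp4\theta/(1\pm\theta)^2$ into \eqref{eq:rates}, and center the two spins of each bond. This gives the exact identity
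\[
\mathscr L\bZ_x=N^2\sum_{k=1}^m\sum_{i=1-k}^0\Big[-\theta(p_k-q_k)\bZ_x+\rho_k\big(\bW_x^{\{i\}}-\bW_x^{\{i+k\}}\big)+\sigma_k\bW_x^{\{i,i+k\}}\Big],
\]
in which
\begin{align*}
\rho_k&=\frac{\theta p_k}{1+\theta}+\frac{\theta q_k}{1-\theta}=\tfrac12\alpha_k\s+O(N^{-3/2}),\\
\sigma_k&=\frac{\theta p_k}{(1+\theta)^2}-\frac{\theta q_k}{(1-\theta)^2}=\tfrac12N^{-1}\lambda_N\alpha_k(\gamma_k-\lambda_N)+O(N^{-2}).
\end{align*}
On the other hand, multiplying out the first two identities in \eqref{eq:spin} gives
\[
\bZ_{x+k}+\bZ_{x-k}-2\bZ_x=\sum_{\emptyset\neq A\subseteq\ii1k}\big[(-\s)^{|A|}\bW^A_x+\s^{|A|}\bW^{A^*}_x\big].
\]
Thus $\mathbf F_x=\sum_Af_A\bW^A_x$, with deterministic coefficients satisfying $f_{A^*}=(-1)^{|A|}f_A$. We examine each degree.
\begin{itemize}
\item We have $f_\emptyset=\nu_N-N^2\theta\sum_kk(p_k-q_k)=0$ by \eqref{eq:nu}.
\item If $|A|\geq4$, then $f_A=O(N^2\s^4)=O(1)$. These terms are of type (i).
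\item For $j\geq1$ we have $f_{\{j\}}=-N^2\sum_{k\geq j}(\rho_k-\frac12\alpha_k\s)=O(N^{1/2})$. If $|A|=3$, then $f_A=O(N^2|\s|^3)=O(N^{1/2})$. In each of these two degrees the coefficients sum to zero, because $f_{A^*}=-f_A$. So both degrees are $\equiv0$ by Lemma \ref{lem:mono}(a).
\item If $|A|=2$, then $f_A=f_{A^*}=O(N)$. The sum of $f_A$ over the translates of $\{0,k\}$ is
\[
f^{(k)}=N^2\Big(k\sigma_k-\s^2\sum_{\ell>k}(\ell-k)\alpha_\ell\Big)=\tfrac12N\lambda_Nk(\alpha_k\gamma_k-\alpha_k\gamma_k^*)+O(1)=O(\delta_NN).
\]
Using Lemma \ref{lem:mono}(b) and then Lemma \ref{lem:mono}(a), we obtain
\[
\sum_{|A|=2}f_A\bW^A=\frac12\sum_{|A|=2}f_A(\bW^A+\bW^{A^*})\equiv\frac12\sum_{k=1}^mf^{(k)}\big(\bW^{\{0,k\}}+\bW^{\{1-k,1\}}\big)\equiv\Big(\sum_{k=1}^mf^{(k)}\Big)\bW^{\{0,1\}}.
\]
Finally, $\sum_kk\alpha_k\gamma_k^*=\lambda_N\sum_\ell(\ell+\ell(\ell-1))\alpha_\ell=\sum_kk\alpha_k\gamma_k$. Hence $\sum_kf^{(k)}=O(1)$, and the right side is of type (i).
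\end{itemize}
This proves the claim. Now multiply by $N^{-1}\psi_x$ and sum over $x\in\ii{2m}{N-2m}$. The terms of type (iii) form $\mathbf S(\psi)$, with $j=x+i$. After a summation by parts in (ii), the remaining terms are a combination of monomials $\bW^A_x$ with $A\neq\emptyset$, and the absolute values of the coefficients sum to $O(|\psi|_\BV)$. Expand each $\bW^A_x/\bZ_x$ as a polynomial in the spins. Its coefficients are bounded, and its constant term is $O(|\theta|)=O(N^{-1/2})$. So the bulk contribution obeys \eqref{eq:coeff}.

\emph{The edges.} There remain $4m$ points $x$. At each of them we Taylor expand \eqref{eq:rates} and \eqref{eq:CDelta}, using \eqref{eq:lip}. With sums over the bonds $b=(y,z)$ that cover $x$, we find
\begin{align*}
\frac{\mathscr L\bZ_x}{\bZ_x}&=\sum_b\Big[N^2\e a_b(\eta_y-\eta_z)+N(\lambda_N^2a_b-\lambda_Ng_b)(1-\eta_y\eta_z)\Big]+O(N^{1/2}),\\
\frac{N^2(\bC\Delta\bZ)_x}{\bZ_x}&=\sum_ba_b\Big[N^2\e(\eta_y-\eta_z)+N\lambda_N^2\Big(\frac{\eta_y^2+\eta_z^2}2+\eta_y\sum_{y<i\leq x}\eta_i+\eta_z\sum_{x<i<z}\eta_i\Big)\Big]+O(N^{1/2}).
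\end{align*}
The terms of order $N^{3/2}$ cancel. Therefore $N^{-1}\mathbf F_x/\bZ_x$ is a combination, with bounded coefficients, of the $\eta_A$ with $(x,A)\in\mathscr I$. To find its constant term, note that $\nu_N=\frac12\bar\alpha_N\lambda_N^2N+O(1)$. Note also that $\eta_y^2+\eta_z^2$ equals $1$ if $b$ touches a reservoir, and equals $2$ otherwise. The bonds that touch a reservoir are exactly those covering $0$ or $N$. So the constant term is $\kappa_x+O(N^{-1/2})$, and the edge contribution also obeys \eqref{eq:coeff}. \qed

\section{Heat Kernel Estimates}\label{sec:HK}

\subsection{Corrected Test Functions}
Define $\bR=\frac12\bar\alpha_N\bC^{-1}$ and $\bD=\frac12\bar\alpha_NN^2\Delta$.

\begin{lemma}\label{lem:R}
The matrix $\bC$ is invertible, and $|\bR_{x,y}|\lesssim e^{-c|x-y|}$. In particular, $\bR$ is uniformly bounded on $\ell^1$, $\ell^2$ and $\ell^\infty$. Moreover,
\begin{equation}\label{eq:R}
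\sum_x|(\bR\phi-\phi)_x|\lesssim|\phi|_\BV,\qquad|\bR\phi|_\BV\lesssim|\phi|_\BV .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\bC$ is symmetric, its entries are bounded, and $\bC_{x,y}=0$ for $|x-y|\geq m$. Its quadratic form is
\[
\sum_ba_b\Big(\sum_{x\in I_b}\phi_x\Big)^2\geq\sum_xa_{(x,x+1)}\phi_x^2 .
\]
So its spectrum lies in a fixed interval $[c,\Lambda]\subseteq(0,\infty)$, and
\begin{equation}\label{eq:Neumann}
\bC^{-1}=\Lambda^{-1}\sum_{n\geq0}(\mathrm{Id}-\bC/\Lambda)^n .
\end{equation}
The $n$-th power has norm at most $(1-c/\Lambda)^n$, and its $(x,y)$ entry vanishes if $|x-y|>nm$. This gives the decay.

For $x\in\ii m{N-m}$, the $x$-th row sum of $\bC$ is $\sum_{b:\,x\in I_b}a_b|I_b|=\frac12\bar\alpha_N$. Hence $\frac12\bar\alpha_N\phi-\bC\phi$ has $\ell^1$-norm $O(|\phi|_\BV)$. Applying $\bC^{-1}$ gives the first bound in \eqref{eq:R}, which implies the second.
\end{proof}

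Both $\bR$ and $\bD$ are symmetric, and $N^2\bR\bC\Delta=\bD$. So \eqref{eq:SDE} and Proposition \ref{prop:drift} give, for any deterministic $\phi_S:\I\to\R$ that is smooth in $S$,
\begin{equation}\label{eq:weak}
\d(\bR\phi_S,\bZ_S)_N=\big[(\bR\partial_S\phi_S+\bD\phi_S,\bZ_S)_N+\mathbf S_S(\bR\phi_S)+\mathbf B_S(\bR\phi_S)\big]\d S+(\bR\phi_S,\d\mathbf M_S)_N .
\end{equation}

\subsection{The Neumann Kernel}
For $n\in\ii0N$, the functions $\chi_n(x)=c_n\cos(\pi n(x+\frac12)/(N+1))$, with suitable $c_n\leq\sqrt2$, form an orthonormal basis for $(\cdot,\cdot)_N$. They satisfy $\bD\chi_n=-\mu_n\chi_n$, where $\mu_n=2\bar\alpha_NN^2\sin^2(\pi n/(2N+2))\asymp n^2$. Define
\[
\|\phi\|_{(r)}^2=\sum_n(1+n)^{2r}(\phi,\chi_n)_N^2,\qquad\bP^x_T=\sum_ne^{-\mu_nT}\chi_n(x)\chi_n .
\]
By Cauchy--Schwarz, $\sum_x|\phi_{x+1}-\phi_x|\leq(\phi,-N^2\Delta\phi)_N^{1/2}$. Also $\min|\phi|\leq\|\phi\|_{(0)}$. Hence
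\begin{equation}\label{eq:BVH1}
|\phi|_\BV\lesssim\|\phi\|_{(1)} .
\end{equation}
Let $\mathfrak X$ be a continuous-time simple random walk on $\Z$ from the origin, with variance $\bar\alpha_NN^2T$ at time $T$. Let $\iota:\Z\to\I$ be the $1$-Lipschitz map obtained by repeated reflection in $-\frac12$ and $N+\frac12$. Then
\begin{equation}\label{eq:walk}
(\bP^x_T,\phi)_N=(e^{T\bD}\phi)_x=\E\,\phi_{\iota(x+\mathfrak X_T)} .
\end{equation}

\begin{lemma}\label{lem:HK}
Take $0<T\leq T'\leq\tm+1$ and $x,x'\in\I$, and set $d=|T-T'|+N^{-1}|x-x'|$. For $r\in[0,3]$,
\[
\|\bP^x_T\|_{(r)}\lesssim T^{-r/2-1/4},\qquad\|\bP^x_T-\bP^{x'}_{T'}\|_{(r)}\lesssim d^{1/8}\,T^{-r/2-3/8}.
\]
\end{lemma}

\begin{proof}
We have
\[
|e^{-\mu_nT}\chi_n(x)-e^{-\mu_nT'}\chi_n(x')|\lesssim e^{-\mu_nT}\min(1,n^2d)\leq e^{-\mu_nT}(n^2d)^{1/8}.
\]
Both bounds now follow from $\sum_n(1+n)^ae^{-cn^2T}\lesssim_aT^{-(a+1)/2}$, which holds for $a\geq0$.
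\end{proof}

\section{A Feynman--Kac Estimate}\label{sec:FK}

The next result is the only place where we use the mixing of the dynamics. It requires nothing of the initial law of $\eta$.

\begin{prop}\label{prop:FK}
Take $T\leq\tm$. For $j\in\I$, let $v_{S,j}:\mathscr H\to\R$ be measurable in $S\in[0,T]$ and bounded. Suppose that $v_{S,j}(H)=v_{S,j}(H')$ whenever $H$ and $H'$ differ only at $j$. Put
\[
V_S=\sum_{j\in\I}v_{S,j}\,(\eta_{j+1}-\eta_j),\qquad\Sigma^2=\int_0^T\sum_{j\in\I}\|v_{S,j}\|_\infty^2\,\d S .
\]
There is a constant $C$, independent of $v$ and $T$, such that
\[
\Pb\Big(\Big|\int_0^TV_S(\bH_S)\,\d S\Big|>CN^{-1/2}\Sigma\Big)\leq e^{-N}.
\]
\end{prop}

\begin{proof}
We work in $\ell^2(\mathscr H)$ with counting measure, and denote its norm by $\|\cdot\|$. For each $N$, the generator $\mathscr L$ is a bounded operator on this space.

\emph{Step 1: summation by parts.} Let $\mathscr P_j$ be the set of pairs $(H,H')\in\mathscr H^2$ with $H'=H+2\cdot\mathbf 1_{\{j\}}$, and let $\mathfrak D_j(f)=\sum_{\mathscr P_j}(f(H')-f(H))^2$. Each height function lies in at most one pair of $\mathscr P_j$. If it lies in none, then $\eta_{j+1}-\eta_j=0$. On the two members of a pair, $\eta_{j+1}-\eta_j$ takes opposite values. This is also true for $j=0$ and $j=N$, since $\eta_0=\eta_{N+1}=0$. Therefore, if $v$ does not depend on $H_j$, Cauchy--Schwarz gives
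\begin{equation}\label{eq:ibp}
\Big|\sum_Hv\,(\eta_{j+1}-\eta_j)f^2\Big|\leq2\|v\|_\infty\sum_{\mathscr P_j}|f(H')^2-f(H)^2|\leq3\|v\|_\infty\mathfrak D_j(f)^{1/2}\|f\| .
\end{equation}

\emph{Step 2: the quadratic form.} Write $r(H,H')$ for the jump rates. Then
\[
\sum_Hf\mathscr Lf=-\frac12\sum_{H,H'}r(H,H')(f(H')-f(H))^2+\frac12\sum_Hf(H)^2\sum_{H'}\big(r(H',H)-r(H,H')\big).
\]
In the first sum we keep only the bonds of length one. This bounds the first term above by $-cN^2\sum_j\mathfrak D_j(f)$. By \eqref{eq:rates}, the inner sum in the second term equals
\[
N^{3/2}\sum_{b=(y,z)}g_b(\eta_y-\eta_z)=N^{3/2}\sum_{j\in\I}J_j(\eta_{j+1}-\eta_j).
\]
Here we telescoped over $I_b$ and used $\sum_{j\in\I}(\eta_{j+1}-\eta_j)=0$. Since $J$ is bounded and supported on $2m$ points, $\sum_jJ_j^2\lesssim1$. Apply \eqref{eq:ibp} with $v=av_{S,j}+\frac12N^{3/2}J_j$, where $a\in\R$, and maximize over each $\mathfrak D_j(f)$. This gives
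\begin{equation}\label{eq:form}
\sum_Hf(\mathscr L+aV_S)f\leq C\Big(N+a^2N^{-2}\sum_j\|v_{S,j}\|_\infty^2\Big)\|f\|^2 .
\end{equation}

\emph{Step 3: exponential moments.} We may assume $\Sigma>0$. Take $a=\pm N^{3/2}/\Sigma$ and define
\[
f_S(H)=\E\Big[\exp\Big(a\int_0^SV_R(\bH_R)\,\d R\Big)\mathbf 1_{\bH_S=H}\Big].
\]
This solves the forward equation $\partial_Sf_S=(\mathscr L^*+aV_S)f_S$, and $\|f_0\|\leq1$ because $f_0$ is a probability vector. So \eqref{eq:form} and Gronwall's inequality give $\|f_T\|\leq e^{CN}$. There are at most $(2N^3+1)2^N$ height functions with $|H_0|\leq N^3$. By Cauchy--Schwarz,
\[
\E\Big[\exp\Big(a\int_0^TV_S(\bH_S)\,\d S\Big)\mathbf 1_{|\bH_{T,0}|\leq N^3}\Big]\leq e^{C'N}.
\]
The number of jumps of $\bH_{\bullet,0}$ is dominated by a Poisson variable of mean $O(N^2)$, so $\Pb(|\bH_{T,0}|>N^3)\leq e^{-N^2}$. Markov's inequality for both signs of $a$ now proves the claim, with the constant $C'+2$.
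\end{proof}

To apply this to $\mathbf S$, we truncate $\bZ$. Define
\[
K=\delta_N^{-1/2},\qquad\zeta=\inf\{T\geq0:\max_x\bZ_{T,x}>K\}.
\]
Note that $K\to\infty$ and $K\leq N^{1/20}$.

\begin{corollary}\label{cor:S}
For $T\leq\tm$ and any deterministic $\psi_S:\I\to\R$ that is continuous in $S$,
\[
\Pb\Big(T<\zeta,\ \Big|\int_0^T\mathbf S_S(\psi_S)\,\d S\Big|>C\delta_N^{1/2}\Big(\int_0^T\|\psi_S\|_{(0)}^2\,\d S\Big)^{1/2}\Big)\leq e^{-N}.
\]
\end{corollary}

\begin{proof}
Take $v_{S,j}=\sum_{x:\,0<|x-j|\leq m}\psi_{S,x}\mathfrak w_{x,j}\,(\bZ_{S,x}\wedge K)$. Changing $H_j$ affects only $\eta_j$, $\eta_{j+1}$ and $\bZ_j$, and none of these appears in $v_{S,j}$. Moreover,
\[
\sum_j\|v_{S,j}\|_\infty^2\lesssim\delta_N^2K^2N\|\psi_S\|_{(0)}^2=\delta_NN\|\psi_S\|_{(0)}^2 .
\]
On $\{T<\zeta\}$ we have $V_S(\bH_S)=\mathbf S_S(\psi_S)$ for all $S\leq T$, so Proposition \ref{prop:FK} applies.
\end{proof}

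\section{Stochastic Regularity Estimates}\label{sec:tight}

The purpose of this section is to prove the following.

\begin{prop}\label{prop:tight}
We have $\Pb(\zeta\leq\tm)\to0$, and $\|\bZ_{T,x}\mathbf 1_{T<\zeta}\|_p\lesssim_p1$ uniformly in $T\leq\tm$ and $x\in\I$. Moreover, $\bZ^{N,!}$ differs from a tight sequence in $\mathscr C([0,\tm]\times[0,1])$ by an error whose supremum tends to $0$ in probability.
\end{prop}

\subsection{Duhamel Formula}
Set $\tau=N^{-6/5}$. For $T\leq\tm$ and $x\in\I$, define
\[
\bU_{T,x}=(\bP^x_{T+\tau},\bZ_0)_N+\int_0^{T\wedge\zeta}\mathbf B_S(\bR\bP^x_{T-S+\tau})\,\d S+\int_0^{T\wedge\zeta}(\bR\bP^x_{T-S+\tau},\d\mathbf M_S)_N .
\]

\begin{lemma}\label{lem:Duhamel}
For each $(T,x)$, we have $\Pb(T<\zeta,\ |\bZ_{T,x}-\bU_{T,x}|>C\delta_N^{1/2})\leq e^{-N}$.
\end{lemma}

\begin{proof}
Work on $\{T<\zeta\}$, and integrate \eqref{eq:weak} over $[0,T]$ with $\phi_S=\bP^x_{T-S+\tau}$. Since $\partial_S\phi_S=-\bD\phi_S$, we get
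\begin{align*}
\bZ_{T,x}-\bU_{T,x}={}&\big[\bZ_{T,x}-(\bP^x_\tau,\bZ_T)_N\big]+(\phi_T-\bR\phi_T,\bZ_T)_N-(\phi_0-\bR\phi_0,\bZ_0)_N\\
&+\int_0^T(\bD\phi_S-\bR\bD\phi_S,\bZ_S)_N\,\d S+\int_0^T\mathbf S_S(\bR\phi_S)\,\d S .
\end{align*}
By \eqref{eq:lip} and \eqref{eq:walk}, the first term is $O(KN^{-1/2}\E|\mathfrak X_\tau|)=O(KN^{-1/10})$. By \eqref{eq:R}, \eqref{eq:BVH1} and Lemma \ref{lem:HK}, the next three terms are bounded by a constant times
\[
KN^{-1}\Big(\|\phi_T\|_{(1)}+\|\phi_0\|_{(1)}+\int_0^T\|\phi_S\|_{(3)}\,\d S\Big)\lesssim KN^{-1}\tau^{-3/4}=KN^{-1/10}\leq\delta_N^{1/2}.
\]
The last term is covered by Corollary \ref{cor:S}, because $\|\bR\phi_S\|_{(0)}^2\lesssim(T-S)^{-1/2}$ is integrable.
\end{proof}

\subsection{Moment Estimates}
We use the following form of Burkholder's inequality \cite{Bu,LLP}. If a martingale $\mathbf N$ starts from $0$ and has jumps bounded by a constant $B$, then for $p\geq2$,
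\begin{equation}\label{eq:Burk}
\|\mathbf N_T\|_p\lesssim_p\|\langle\mathbf N\rangle_T\|_{p/2}^{1/2}+B .
\end{equation}
We also use the singular Gronwall inequality. It says that a bounded measurable $u\geq0$ satisfying $u_T\leq A+C\int_0^T(T-S)^{-3/4}u_S\,\d S$ on $[0,\tm]$ obeys $u\lesssim_{C,\tm}A$.

\begin{lemma}\label{lem:moments}
Fix $p\geq2$, and let $\mathfrak z_T=\max_x\|\bZ_{T,x}\mathbf 1_{T<\zeta}\|_p$. For $T,T'\leq\tm$, with $d$ as in Lemma \ref{lem:HK},
\[
\mathfrak z_T+\|\bU_{T,x}\|_p\lesssim1,\qquad\|\bU_{T,x}-\bU_{T',x'}\|_p\lesssim d^{1/8}+N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\phi_S$ be deterministic with $\|\phi_S\|_{(1)}\lesssim\tau^{-3/4}$ for all $S\leq\tm$. We claim that
\begin{multline}\label{eq:master}
\Big\|\int_0^{\tm\wedge\zeta}\mathbf B_S(\bR\phi_S)\,\d S+\int_0^{\tm\wedge\zeta}(\bR\phi_S,\d\mathbf M_S)_N\Big\|_p\\
\lesssim\int_0^\tm\|\phi_S\|_{(1)}\mathfrak z_S\,\d S+\Big(\int_0^\tm\|\phi_S\|_{(0)}^2\mathfrak z_S^2\,\d S\Big)^{1/2}+N^{-1/2}.
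\end{multline}
For the first integral, use Minkowski's inequality with \eqref{eq:coeff}, \eqref{eq:R} and \eqref{eq:BVH1}. For the second, use \eqref{eq:Burk}, \eqref{eq:bracket} and Minkowski's inequality. Its jumps, including a possible one at $\zeta$, are $O(N^{-3/2}\tau^{-3/4}K)=O(N^{-1/2})$. This proves \eqref{eq:master}.

First take $\phi_S=\bP^x_{T-S+\tau}\mathbf 1_{S\leq T}$. The initial term of $\bU$ is bounded in $L^p$ by \eqref{eq:walk} and near-stationarity. So Lemma \ref{lem:HK} and Cauchy--Schwarz give
\[
\|\bU_{T,x}\|_p^2\lesssim1+\int_0^T(T-S)^{-3/4}\mathfrak z_S^2\,\d S .
\]
Lemma \ref{lem:Duhamel} gives $\mathfrak z_T\leq\max_x\|\bU_{T,x}\|_p+C\delta_N^{1/2}+Ke^{-N/p}$. Since $\mathfrak z\leq K$ is bounded, the singular Gronwall inequality yields the first estimate.

Next, for $T\leq T'$, take $\phi_S=\bP^x_{T-S+\tau}\mathbf 1_{S\leq T}-\bP^{x'}_{T'-S+\tau}\mathbf 1_{S\leq T'}$. By Lemma \ref{lem:HK}, for $S<T$,
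\[
\|\phi_S\|_{(1)}\lesssim d^{1/8}(T-S)^{-7/8},\qquad\|\phi_S\|_{(0)}^2\lesssim d^{1/4}(T-S)^{-3/4}.
\]
For $T<S<T'$, these two quantities are $O((T'-S)^{-3/4})$ and $O((T'-S)^{-1/2})$. So the right side of \eqref{eq:master} is $O(d^{1/8}+N^{-1/2})$. Finally, by \eqref{eq:walk} and near-stationarity with $u=\frac14$, the two initial terms differ in $L^p$ by at most a constant times
\[
N^{-1/4}\,\E\big(|x-x'|+|\mathfrak X_{T'+\tau}-\mathfrak X_{T+\tau}|\big)^{1/4}\lesssim d^{1/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
The moment bound is in Lemma \ref{lem:moments}. Consider the grid $(N^{-2}\Z\times N^{-1}\Z)\cap([0,\tm]\times[0,1])$, and let $\bar\bU$ be the bilinear interpolation of $(T,X)\mapsto\bU_{T,NX}$ from this grid. Distinct grid points have $d\geq N^{-2}$, so the term $N^{-1/2}$ in Lemma \ref{lem:moments} can be dropped for them. Interpolating one coordinate at a time, we see that the increments of $\bar\bU$ are $O(d^{1/8})$ in $L^p$ between any two points. By Kolmogorov's criterion with $p=32$, the sequence $\bar\bU$ is tight in $\mathscr C([0,\tm]\times[0,1])$.

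With probability tending to $1$, the following three statements hold.
\begin{itemize}
\item We have $\zeta>0$ and $\sup|\bar\bU|<K/2$. This follows from the tightness of the initial data and of $\bar\bU$, since $K\to\infty$.
\item We have $|\bZ^{N,!}-\bar\bU|\leq C\delta_N^{1/2}$ at every grid point with $T<\zeta$. This follows from Lemma \ref{lem:Duhamel} and a union bound over $O(N^3)$ points.
\item No $\bH_{\bullet,x}$ jumps more than $N^{1/4}$ times in one time step of the grid. Indeed, each such count is dominated by a Poisson variable of bounded mean, so it exceeds $N^{1/4}$ with probability $O(e^{-N^{1/4}})$.
\end{itemize}
By the last statement, \eqref{eq:lip} and $\nu_N=O(N)$, any two values of $\bZ^{N,!}$ in a closed grid cell have ratio $1+O(N^{-1/4})$. Suppose that $\zeta\leq\tm$. By right-continuity, $\max_x\bZ_{\zeta,x}\geq K$. Then $\max_x\bZ_{T,x}\geq(1-o(1))K$ at the last grid time $T<\zeta$, which contradicts the first two statements. Hence $\zeta>\tm$, and
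\[
\sup|\bZ^{N,!}-\bar\bU|\lesssim\delta_N^{1/2}+KN^{-1/4}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Local Averages}
With tightness in hand, a second use of Proposition \ref{prop:FK} removes all non-constant monomials. The same argument works in the bulk and at the edges.

\begin{lemma}\label{lem:local}
For $n\in\{1,2\}$ and $T\leq\tm$, we have the convergence in probability
\[
\max_{(x,A)\in\mathscr I,\ A\neq\emptyset}\Big|\int_0^T\eta_{S,A}\,(\bZ_{S,x})^n\,\d S\Big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We may work on $\{\zeta>\tm\}$. Suppose first that $x\leq N/2$. Let $i=\max A$, $B=A\setminus\{i\}$ and $\ell=\lfloor N^{1/2}\rfloor$. By \eqref{eq:lip}, we may replace $\bZ_x$ by $\bZ_{i-1}$ at a cost of $O(K^2N^{-1/2})$. Write
\[
\eta_i=\bar\eta-\sum_{j=i}^{i+\ell-2}\frac{i+\ell-1-j}\ell\,(\eta_{j+1}-\eta_j),\qquad\bar\eta=\frac1\ell\sum_{j=i}^{i+\ell-1}\eta_j .
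\]
The function $\eta_B(\bZ_{i-1}\wedge K)^n$ depends only on the heights at $0,\ldots,i-1$. So Proposition \ref{prop:FK} applies to its product with the first sum, with $\Sigma\lesssim K^2\ell^{1/2}$. That part of the integral is therefore $O(K^2N^{-1/4})=o(1)$, outside an event of probability $e^{-N}$. We take a union bound over the $O(N)$ pairs $(x,A)$.

For the remaining part, note that $\bZ_{i+\ell-1}=\bZ_{i-1}e^{-\e\ell\bar\eta}$, where $|\e\ell|\asymp1$ and $|\bar\eta|\leq1$. Hence
\[
|\bar\eta|\,(\bZ_{i-1})^n\lesssim|\bZ_{i+\ell-1}-\bZ_{i-1}|\,(\bZ_{i-1})^{n-1}.
\]
Since $\ell/N\to0$, Proposition \ref{prop:tight} shows that the right side tends to $0$ in probability, uniformly in $i$ and in time. For $x>N/2$ we argue in the same way with $i=\min A$, with $\bZ_i$ in place of $\bZ_{i-1}$, and with the block $\ii{i-\ell+1}i$.
\end{proof}

\subsection{Identification of the Limit}
Let $(\cdot,\cdot)$ denote the inner product of $L^2([0,1])$. Take $\varphi\in\mathscr C^\infty([0,1])$ with $\varphi'(0)=\A_-\varphi(0)$ and $\varphi'(1)=\A_+\varphi(1)$. For a path $Y$ in $\mathscr C([0,1])$, define
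\begin{equation}\label{eq:MP}
\mathscr M^\varphi_T(Y)=(\varphi,Y_T)-(\varphi,Y_0)-\frac\alpha2\int_0^T(\varphi'',Y_S)\,\d S,\qquad\mathscr Q^\varphi_T(Y)=\alpha\lambda^2\int_0^T(\varphi^2,Y_S^2)\,\d S .
\end{equation}
Set $\phi_x=\varphi(x/N)$ and $\psi=\bR\phi$, and consider the martingale $\mathbf N_T=\int_0^{T\wedge\zeta}(\psi,\d\mathbf M_S)_N$. We claim that for each $T\leq\tm$,
\begin{equation}\label{eq:claim}
\mathbf N_T-\mathscr M^\varphi_T(\bZ^{N,!})\to0\quad\text{and}\quad\langle\mathbf N\rangle_T-\mathscr Q^\varphi_T(\bZ^{N,!})\to0\qquad\text{in probability}.
\end{equation}
Below, $o(1)$ denotes a quantity that tends to $0$ in probability, uniformly in time where time appears. By Proposition \ref{prop:tight}, we may assume $\zeta>\tm$, and $\sup\bZ$ is tight. By Lemma \ref{lem:R}, $|\psi|_\BV\lesssim1$ and $\sum_x|\psi_x-\phi_x|\lesssim1$.

\emph{The drift.} We go through the terms of \eqref{eq:weak} with $\phi_S=\phi$. First, $(\psi,\bZ_T)_N=(\varphi,\bZ^{N,!}_T)+o(1)$. Next, Corollary \ref{cor:S} gives $\int_0^T\mathbf S_S(\psi)\,\d S=o(1)$. Taylor expansion of $\varphi$, with the points $x=0,N$ treated separately, gives
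\[
(\bD\phi,\bZ_S)_N=\tfrac12\alpha\big[(\varphi'',\bZ^{N,!}_S)+\varphi'(0)\bZ_{S,0}-\varphi'(1)\bZ_{S,N}\big]+o(1).
\]
By \eqref{eq:coeff} and Lemma \ref{lem:local},
\[
\int_0^T\mathbf B_S(\psi)\,\d S=\int_0^T\sum_x\kappa_x\psi_x\bZ_{S,x}\,\d S+o(1).
\]
For $x<m$, the decay of $\bR$ gives $\psi_x=\frac12\bar\alpha_N\varpi_x\varphi(0)+O(N^{-1})$. Since $\sum_{x<m}\bC_{0,x}\varpi_x=(\bC\varpi)_0=1$, the definition \eqref{eq:AN} says that $\sum_{x<m}\kappa_x\varpi_x=-\A^N_-$. In the same way, $\sum_{x>N-m}\kappa_x\varpi_x=\A^N_+$. Together with \eqref{eq:lip}, this gives
\[
\sum_x\kappa_x\psi_x\bZ_{S,x}=\tfrac12\alpha\big[-\A_-\varphi(0)\bZ_{S,0}+\A_+\varphi(1)\bZ_{S,N}\big]+o(1).
\]
The boundary terms cancel by the choice of $\varphi$. This proves the first part of \eqref{eq:claim}.

\emph{The bracket.} In \eqref{eq:bracket}, drop the $2m$ bonds that touch a reservoir, replace $\psi$ by $\phi$, and replace $\phi_x\bZ_x$ by $\phi_y\bZ_y$ for $x\in I_b$. The total error is $O(N^{-1/2}\sup\bZ^2)$. So
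\[
\langle\mathbf N\rangle_T=\lambda_N^2\sum_{k=1}^mk^2\alpha_k\int_0^TN^{-1}\sum_{y=1}^{N-k}\phi_y^2\,(1-\eta_{S,y}\eta_{S,y+k})\,\bZ_{S,y}^2\,\d S+o(1).
\]
Lemma \ref{lem:local} with $n=2$ removes the products $\eta_y\eta_{y+k}$. This proves the second part of \eqref{eq:claim}.

\emph{Conclusion.} By Proposition \ref{prop:tight}, every subsequence has a further subsequence along which $\bZ^{N,!}$ converges in law on $[0,\tm]$ to a continuous process $Y$. By Fatou's lemma, $\sup_{T,X}\E Y_{T,X}^2<\infty$, and $Y_0$ has the law of $\bZ_{0,\bullet}$. By \eqref{eq:bracket}, \eqref{eq:Burk} and the moment bound in Proposition \ref{prop:tight}, $\mathbf N_T$ is bounded in $L^4$ and $\langle\mathbf N\rangle_T$ is bounded in $L^2$.

Let $S\leq T$, and let $G$ be a bounded continuous function of the path at finitely many times in $[0,S]$. The increments over $[S,T]$ of $\mathbf N$ and of $\mathbf N^2-\langle\mathbf N\rangle$ are orthogonal to $G(\bZ^{N,!})$. By \eqref{eq:claim} and uniform integrability, these relations pass to the limit. Thus $\mathscr M^\varphi(Y)$ and $\mathscr M^\varphi(Y)^2-\mathscr Q^\varphi(Y)$ are martingales in the filtration of $Y$. By Lemma \ref{lem:MP}, $Y$ has the law of the solution of $\mathrm{SHE}(\A_\pm)$. Since $\tm$ is arbitrary and the limit is continuous, the theorem follows. \qed

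\appendix

\section{The Boundary Coefficients}\label{app:coeff}

For $0\leq x<m$, exactly $k\wedge x$ bonds of length $k$ inside $\ii1N$ cover $x$, and the same number cover $N-x$. So \eqref{eq:CJ} gives
\begin{equation}\label{eq:J}
\begin{aligned}
J_x&=\frac12\sum_k(k-x)_+\alpha_k\gamma_k+N^{1/2}\sum_{j>x}(\beta^-_{j,+}-\beta^-_{j,-}),\\
J_{N-x}&=\frac12\sum_k(k-x)_+\alpha_k\gamma_k-N^{1/2}\sum_{j>x}(\beta^+_{j,+}-\beta^+_{j,-}).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Sum \eqref{eq:Liggett} over $j>x$ and insert the result in \eqref{eq:J}. This gives
\[
J_x=-\Big(\frac\lambda2+\frac{\A_-}\lambda\Big)\bC_{0,x}+o(1),\qquad J_{N-x}=-\Big(\frac\lambda2-\frac{\A_+}\lambda\Big)\bC_{N,N-x}+o(1).
\]
Since $(\bC\varpi)_0=(\bC\varpi)_N=1$, formula \eqref{eq:AN} yields $\A^N_\pm\to\A_\pm$.
\end{proof}

As a check, take nearest-neighbor jumps with $\alpha=1$, $\lambda=-1$ and $\beta^\pm_{1,+}+\beta^\pm_{1,-}\to\frac12$. Then \eqref{eq:Liggett} reads
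\[
N^{1/2}(\beta^-_{1,+}-\beta^-_{1,-})\to\tfrac34+\tfrac12\A_-,\qquad N^{1/2}(\beta^+_{1,-}-\beta^+_{1,+})\to\tfrac34-\tfrac12\A_+ .
\]
These are the rates of \cite{CS,P}, whose parameters are $(A,B)=(\A_-,-\A_+)$.

We now turn to the rates of \cite[Assumption 1.4]{Y1}. We write $\A^\circ_\pm$ for the parameters appearing there, and we read $k_x^+$ there as a minimum, as in \cite[Proposition 2.3]{Y1}. That assumption prescribes
\[
\beta^\pm_{j,+}+\beta^\pm_{j,-}=\sum_{k\geq j}\alpha_k+O(N^{-1/2}),\qquad N^{1/2}\sum_{\ell\geq j}(\beta^\pm_{\ell,+}-\beta^\pm_{\ell,-})=\lambda_N^{-1}\A^\circ_\pm+h^\pm_j+o(1)
\]
for $j$ up to the jump range, where $h^\pm_j$ is an explicit bounded function of the bulk coefficients. So Assumption \ref{ass:edge} holds. By \eqref{eq:J}, the true parameters $\A^N_\pm$ are affine functions of $\A^\circ_\pm$ up to $o(1)$. They are bounded, so Theorem \ref{thm:main} identifies all subsequential limits. If the jump range is fixed and the $\alpha_k$ converge, then $\varpi_x$ and $\varpi_{N-x}$ converge for fixed $x$ by \eqref{eq:Neumann}, and the whole sequence converges.

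The true parameters need not equal $\A^\circ_\pm$. For nearest-neighbor jumps with $\alpha_1=1$ and $\gamma_1=-1$, the printed conditions are $\beta^-_{1,+}+\beta^-_{1,-}\to1$ and $N^{1/2}(\beta^-_{1,+}-\beta^-_{1,-})\to-\frac12-\A^\circ_-$. Then \eqref{eq:AN} gives $\A^N_-\to-\frac32-\A^\circ_-$. If these reservoir rates are halved, to match the normalization of \cite{CS,P}, the parameter is $-2-\A^\circ_-$. In the same example, the printed formula for $\nu_N$ in \cite[Definition 1.1]{Y1} gives $(1+o(1))N$. The value required by \cite{CS,P}, and given by \eqref{eq:nu}, is $\frac12N+O(1)$.

\section{The Martingale Problem}

The following fact is standard; see \cite[Section 5]{CS} and \cite[Sections 4 and 5]{P}. The argument is that of \cite{KS}, and we recall it for completeness.

\begin{lemma}\label{lem:MP}
Let $Y$ be a continuous process on $[0,\tm]\times[0,1]$ with $\sup_{T,X}\E Y_{T,X}^2<\infty$. Suppose that, for every smooth $\varphi$ satisfying the boundary conditions in \eqref{eq:SHE}, the processes $\mathscr M^\varphi(Y)$ and $\mathscr M^\varphi(Y)^2-\mathscr Q^\varphi(Y)$ from \eqref{eq:MP} are martingales in the filtration of $Y$. Then $Y$ has the law of the mild solution of $\mathrm{SHE}(\A_\pm)$ with initial data $Y_0$.
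\end{lemma}

\begin{proof}
These test functions are dense in $L^2([0,1])$. By polarization, $\mathscr M$ therefore extends to a continuous orthogonal martingale measure with intensity $\alpha\lambda^2Y^2\,\d X\d T$, in the sense of \cite{W}. Take an independent white noise $\xi'$, and set
\[
\xi=\mathbf 1_{Y\neq0}(\lambda\alpha^{1/2}Y)^{-1}\mathscr M+\mathbf 1_{Y=0}\,\xi' .
\]
Its intensity is $\d X\d T$. By L\'evy's characterization it is a white noise in the enlarged filtration, and so it is independent of $Y_0$. Moreover, $\mathscr M=\lambda\alpha^{1/2}Y\xi$.

The operator $-\frac12\alpha\partial_X^2$ with Robin boundary conditions has an orthonormal basis of smooth, uniformly bounded eigenfunctions $\varphi_n$, with eigenvalues growing like $n^2$. Hence its heat kernel $P$ satisfies $\sup_X\|P_T(X,\cdot)\|_{L^2}^2\lesssim T^{-1/2}$ for $T\leq\tm$. Solving the linear equation for each $(\varphi_n,Y_T)$ and summing over $n$, we obtain the identity in $L^2([0,1])$
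\[
Y_T=P_TY_0+\lambda\alpha^{1/2}\int_0^T\!\!\int_0^1P_{T-S}(\cdot,X)\,Y_{S,X}\,\xi(\d S\,\d X).
\]
Let $\widetilde Y$ be the mild solution built from $(Y_0,\xi)$ by Picard iteration. By the It\^o isometry, $u_T=\E\|Y_T-\widetilde Y_T\|_{L^2}^2$ satisfies $u_T\lesssim\int_0^T(T-S)^{-1/2}u_S\,\d S$. The singular Gronwall inequality gives $u=0$.
\end{proof}

\end{document}
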